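\documentclass[12pt,aps,prd,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Universal upper bounds on the $Z^\prime$ boson mass\\
for $Z^\prime$-portal Majorana dark matter}

\vspace{1cm} {\bf Abstract}
\end{center}

We study Majorana dark matter (DM) that freezes out through the gauge boson
($Z^\prime$) of a U(1)$_X$ extension of the Standard Model. Our main example has
right-handed neutrinos of charges $(-4,-4,+5)$. We bound the gauge coupling
$\alpha_X$ analytically from both sides, for a class of models with arbitrary charge
assignments. A spectral sum rule gives a lower bound from the relic abundance that is
independent of the DM mass and of the $Z^\prime$ decay modes. The one-loop running of
the gauge, Yukawa and quartic couplings up to a scale $\Lambda$ gives
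$Q^2\alpha_X\ln(\Lambda/m_{Z^\prime})<\pi/4$ for DM of charge $Q$, provided that the
Higgs boson generating the DM mass is heavier than the DM. For $\Lambda$ at the Planck
scale, every model in the class then has $m_{Z^\prime}<18.8$ TeV, and
$m_{Z^\prime}<14.2$ TeV if that Higgs boson is heavier than the $Z^\prime$ as well.
For the SU(5)$\times$U(1)$_X$ model, we show that the published limit of 16.5 TeV
rests on a cross section that is too small by a factor of two, and should read about
23 TeV. With the correct cross section we obtain $m_{Z^\prime}<21.1$ TeV. If the
exotic Higgs bosons are too heavy to appear in $Z^\prime$ decays and DM annihilation,
we obtain $m_{Z^\prime}<11.9$ TeV and a limit on $\alpha_X$ nearly six times stronger
than before.

\newpage

\section{Introduction}
\label{sec:1}

Gauging a combination U(1)$_X$ of hypercharge and $B-L$ connects two questions left
open by the Standard Model (SM), the origin of neutrino masses and the identity of
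dark matter (DM). Anomaly cancellation calls for right-handed neutrinos (RHNs). Two of
them suffice for the seesaw mechanism, so a third can be the DM \cite{OS}. If it
annihilates through the new gauge boson $Z^\prime$, the relic abundance bounds the
gauge coupling $\alpha_X$ from below, while the Large Hadron Collider (LHC) bounds it
from above \cite{OO}.

The anomalies also cancel for RHN charges $(-4,-4,+5)$ \cite{MP}, an assignment that
continues to be used in DM models \cite{SMP,KKP}. Okada, Okada and Raut \cite{OOR}
studied the $Z^\prime$-portal scenario in this ``alternative'' model, where the charge
$+5$ isolates the DM without an extra parity. They solved the Boltzmann equation
numerically and required the gauge coupling to stay perturbative up to the Planck or
unification scale. For their SU(5)$\times$U(1)$_X$ model they reported
$m_{Z^\prime}\le16.5$ TeV. This analysis refers to one charge assignment and one
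choice of RHN masses, and it does not use the running of the U(1)$_X$ Higgs sector.

Both ingredients have been studied in other settings. Resonant freeze-out goes back to
Refs.~\cite{GS,GG}. Backovi\'c and Ralston \cite{BR} combined the optical theorem with
the narrow-width solution and a numerical fit to bound the DM mass in terms of its
coupling. Upper limits on the symmetry breaking scale in specific anomaly-free models
were obtained in Ref.~\cite{FP}. Landau poles of the gauge and Yukawa couplings were
imposed on RHN DM in Ref.~\cite{CHY}, and the scan of the minimal $B-L$ model in
Ref.~\cite{EWR} also includes the running of the scalar potential. The work closest to
our renormalization group (RG) analysis is that of Reilly and Toro \cite{RT} on
sub-GeV dark sectors. They showed that gauge loops drive the Higgs quartic coupling to
a pole below that of the gauge coupling. They solved its RG equation analytically for
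negligible Yukawa couplings and treated Majorana DM numerically.

In this paper we replace the numerical bounds by inequalities that hold for a whole
class of models, and we strengthen them. There are two main new steps. The first is a
lower bound on $\alpha_X$ from a sum rule for the $Z^\prime$ propagator, which needs
neither the narrow-width nor the sudden freeze-out approximation. The second is an
upper bound on $\alpha_X$ that is uniform in the Yukawa coupling, the scalar portal
couplings and the charged particle content. Together they limit $m_{Z^\prime}$
independently of the charge assignment. We also correct the normalization of the cross
section in Ref.~\cite{OOR}. As in that reference, we work with the standard Boltzmann
equation, leading-order $s$-channel $Z^\prime$ exchange and one-loop RG equations.

Section~\ref{sec:2} specifies the models. The cosmological bound is derived in
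Sec.~\ref{sec:3}. In Sec.~\ref{sec:4} we obtain the perturbativity bounds and combine
them with it, and in Sec.~\ref{sec:5} we sharpen the result for SU(5)$\times$U(1)$_X$.
We conclude in Sec.~\ref{sec:6}. One RG proof is given in the Appendix.

\section{The alternative U(1)$_X$ model and its generalization}
\label{sec:2}

In the alternative model, a SM field has charge $x_HQ_Y+Q_{B-L}$ with $x_H$ real. The
new fields are listed in Table~\ref{tab:1}. The singlet $\Phi_A$ gives mass to
$N_R^{1,2}$, the singlet $\Phi_B$ gives mass to the DM $N_R$, and the doublet $H_\nu$
generates the neutrino Dirac masses. A singlet $\Phi_C$ of charge $-3$ may be added to
mix $H_\nu$ with the SM doublet \cite{OOR}.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cc|ccc}
 & ~$N_R^{1,2}$~ & ~$N_R$~ & $H_\nu$ & ~$\Phi_A$~ & ~$\Phi_B$~ \\ \hline
SU(2)$_L\times$U(1)$_Y$ & $({\bf 1},0)$ & $({\bf 1},0)$ & $({\bf 2},-1/2)$ &
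 $({\bf 1},0)$ & $({\bf 1},0)$\\
U(1)$_X$ & $-4$ & $+5$ & ~$3-x_H/2$~ & $+8$ & $-10$
\end{tabular}
\end{center}
\caption{New fields of the alternative U(1)$_X$ model. All are color singlets.}
\label{tab:1}
\end{table}

Our arguments use little of this structure. We consider any renormalizable,
anomaly-free U(1)$_X$ extension that contains SM-singlet scalars $\Phi_i$ of charges
$q_i$, with
\begin{equation}
{\cal L}\supset-\sum_i\lambda_i|\Phi_i|^4
-\frac12\sum_{i,k}\left(y_{ik}\,\Phi_i\,\overline{N_{ik}^{\,c}}N_{ik}+{\rm h.c.}\right),
\qquad \langle\Phi_i\rangle=\frac{v_i}{\sqrt2}.
\label{L}
\end{equation}
Each $\Phi_i$ couples to its own set of at most six SM-singlet fermions $N_{ik}$.
Other Yukawa couplings of these fields, such as the neutrino Dirac couplings, are
taken to be negligible. Further fields and scalar couplings are arbitrary. One of the
$N_{ik}$ is the DM $N$, of charge $Q$. We call its Higgs field $\Phi_B$, so that
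$q_B=-2Q$.

We write $M=m_{Z^\prime}$, $m=m_{DM}$ and $\alpha_X=g_X^2/4\pi$. Then
\begin{equation}
M^2\ge g_X^2\sum_iq_i^2v_i^2,\qquad m_{N_{ik}}^2=\frac12y_{ik}^2v_i^2,\qquad
m_i^2\equiv2\lambda_iv_i^2 .
\label{masses}
\end{equation}
By the mass of the Higgs boson $\phi_i$ we always mean $m_i$. If the potential depends
on $\Phi_i$ only through $|\Phi_i|^2$, then $m_i^2$ is a diagonal entry of the CP-even
mass matrix, and hence a weighted mean of its eigenvalues. Neglecting the mixing with
the 125 GeV state, a lower bound on the exotic Higgs masses is then a lower bound on
$m_i$. This applies to $\Phi_A$ and $\Phi_B$ in the alternative model, with or without
$\Phi_C$, because the charges allow no renormalizable term that depends on their
phases.

Only one combination of these phases is eaten, so the alternative model contains a
Nambu-Goldstone boson $J$ (see also Ref.~\cite{SMP}). The processes
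$Z^\prime\to\phi J$ and $NN\to\phi J$ are therefore generically open unless the exotic
Higgs bosons are heavier than $M$ and $2m$, respectively. We distinguish two hypotheses
on the spectrum.
\begin{itemize}
\item[(L)] The DM is the only fermion coupled to $\Phi_B$, and $m_B\ge m$.
\item[(H)] For each $\Phi_i$ under consideration, $m_i\ge M$ and
$m_i\ge\sqrt2\,m_{N_{ik}}$ for all $k$.
\end{itemize}
Hypothesis (L) follows from the assumption stated in Ref.~\cite{OOR}, that the exotic
Higgs bosons are heavier than the DM. For the masses $m\simeq M/2$ and
$m_{N^{1,2}}=M/4$ used there, (H) is the regime in which the $\phi J$ channels,
omitted in that reference, are actually closed.

\section{Cosmological bound on $Z^\prime$-portal Majorana DM}
\label{sec:3}

We begin with the cross section. At invariant mass $\sqrt s$, the $Z^\prime$ partial
widths into the DM and into the other states are
\begin{equation}
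\Gamma_N=\frac{\alpha_X}{6}\sqrt s\,Q^2\beta^3,\qquad
\Gamma_f=\frac{\alpha_X}{6}\sqrt s\,F,\qquad \beta=\sqrt{1-4m^2/s}.
\end{equation}
Here $F$ is a sum of squared charges weighted by phase space, and it does not decrease
with $s$. The SM fermions contribute $13+16x_H+10x_H^2$. The spin-one Breit-Wigner
formula has a spin factor $3/4$ and a factor $2$ for identical initial particles. With
$\Gamma$ the total width, it gives
\begin{equation}
\sigma(s)=\frac{16\pi}{s\beta^2}\cdot\frac34\cdot2\cdot
\frac{s\,\Gamma_N\Gamma_f}{(s-M^2)^2+M^2\Gamma^2}
=\frac{2\pi}{3}\,\frac{\alpha_X^2Q^2F\,s\beta}{(s-M^2)^2+M^2\Gamma^2}.
\label{sigma}
\end{equation}
The normalization can be checked at high energy. Two of the four initial helicity
states annihilate, each with the QED-like cross section $4\pi\alpha_X^2Q^2F/(3s)$, so
the average is $2\pi\alpha_X^2Q^2F/(3s)$. For $Q=5$ the prefactor in
Eq.~(\ref{sigma}) is $50\pi/3$, twice the value $25\pi/3$ in Eq.~(9) of
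Ref.~\cite{OOR}.\footnote{That equation also has a spin-zero term for $N^iN^i$ final
states, which vanishes at $s=M^2$. It is canceled by $J$ exchange. This is manifest in
Landau gauge, where the vector propagator is transverse and the phases of $\Phi_A$ and
$\Phi_B$ do not mix.}

Let us write $\sigma=4\pi^2\alpha_XQ^2\beta\,\rho(s)$. By the optical theorem,
$\rho\ge0$ is the part of the spectral density of the transverse $Z^\prime$ propagator
that comes from the annihilation products. At zero momentum this propagator equals
$1/M^2$ at leading order. Its K\"all\'en-Lehmann representation therefore gives a sum
rule of the Weinberg type \cite{W},
\begin{equation}
\int\frac{ds}{s}\,\rho(s)\le\frac1{M^2}.
\label{sumrule}
\end{equation}
For constant $F$ this can be read off directly from Eq.~(\ref{sigma}), since
$M^2\rho/s$ is a normalized Lorentzian times a branching ratio.

With $x=m/T$, the DM yield obeys
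\begin{equation}
\frac{dY}{dx}=-c\,m\,\frac{\langle\sigma v\rangle}{x^2}\,(Y^2-Y_{EQ}^2),\qquad
Y_{EQ}=\frac{45}{2\pi^4g_\star}\,x^2K_2(x),
\label{Boltz}
\end{equation}
where $c=(2\pi/45)\sqrt{90g_\star}\,M_P$. We use the inputs of Ref.~\cite{OOR}:
$g_\star=106.75$, $M_P=2.44\times10^{18}$ GeV, $s_0=2890$ cm$^{-3}$,
$\rho_c/h^2=1.05\times10^{-5}$ GeV/cm$^3$ and $\Omega_{DM}h^2\le0.1213$. They give
\begin{equation}
c<3.340\times10^{19}~{\rm GeV},\qquad
Y(\infty)\le Y_{\rm obs}\equiv4.408\times10^{-10}~{\rm GeV}/m .
\label{inputs}
\end{equation}
The DM starts in equilibrium and $Y_{EQ}$ decreases, so $Y\ge Y_{EQ}$ throughout.
Equation~(\ref{Boltz}) also implies $d(1/Y)/dx\le c\,m\langle\sigma v\rangle/x^2$.
Integrating from any later time $x_1$,
\begin{equation}
\frac1{Y_{\rm obs}}\le\frac1{Y_{EQ}(x_1)}
+c\,m\int_{x_1}^\infty\frac{dx}{x^2}\langle\sigma v\rangle .
\label{Yineq}
\end{equation}
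The thermal average is \cite{GG}
\begin{equation}
\langle\sigma v\rangle=\frac{1}{8m^4TK_2(x)^2}\int_{4m^2}^\infty ds\,
\sigma\,(s-4m^2)\sqrt s\,K_1(\sqrt s/T).
\end{equation}
In terms of $\gamma=\sqrt s/(2m)$, it follows that
\begin{equation}
\int_{x_1}^\infty\frac{dx}{x^2}\langle\sigma v\rangle
=16\pi^2\alpha_XQ^2\int_{4m^2}^\infty\frac{ds}{s}\,\rho(s)\,k(\gamma),\qquad
k(\gamma)=\beta^3\gamma^5\int_{x_1}^\infty\frac{K_1(2\gamma x)}{xK_2(x)^2}\,dx .
\label{kernel}
\end{equation}
All information on the $Z^\prime$ mass, width and decay modes is in $\rho$. By
Eq.~(\ref{sumrule}), we only need the maximum of the model-independent kernel $k$.

To bound it, we use the representation
\begin{equation}
K_\nu(z)=\sqrt{\frac{\pi}{2z}}\,\frac{e^{-z}}{\Gamma(\nu+\frac12)}
\int_0^\infty dr\,e^{-r}r^{\nu-1/2}\left(1+\frac r{2z}\right)^{\nu-1/2}.
\end{equation}
The last factor lies below its tangent at $r=0$ for $\nu=1$, and above it for $\nu=2$.
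Hence
\begin{equation}
K_1(z)\le\sqrt{\frac\pi{2z}}\,e^{-z}\left(1+\frac3{8z}\right),\qquad
K_2(z)\ge\sqrt{\frac\pi{2z}}\,e^{-z}\left(1+\frac{15}{8z}\right).
\label{Bessel}
\end{equation}
Put $\epsilon=2(\gamma-1)$. We have
$(1+\frac{15}{8x})^2/(1+\frac3{16x})\ge1+\frac7{2x}\ge\sqrt{1+7/x}$, and
\begin{equation}
\beta^3\gamma^{9/2}=\left[\epsilon\left(1+\frac\epsilon4\right)
\left(1+\frac\epsilon2\right)\right]^{3/2}\le\epsilon^{3/2}e^{9\epsilon/8}.
\end{equation}
Therefore
\begin{equation}
k\le\frac{\epsilon^{3/2}}{\sqrt\pi}\int_{x_1}^\infty
\frac{e^{-\epsilon(x-9/8)}}{\sqrt{x+7}}\,dx
=\epsilon\,e^{65\epsilon/8}\erfc\sqrt{\epsilon(x_1+7)} .
\label{kbound}
\end{equation}

From now on we take $M\ge1$ TeV and define $\ell=\ln(M/{\rm TeV})$. Suppose first that
$m\ge M/3$, and choose $x_1=23+\ell$. Equations~(\ref{inputs}) and (\ref{Bessel}) give
$Y_{EQ}(x_1)>3.31\times10^{-11}\,{\rm TeV}/M$ and
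$Y_{\rm obs}<1.323\times10^{-12}\,{\rm TeV}/M$, so $Y_{\rm obs}/Y_{EQ}(x_1)<0.04$. With
$z^2=\epsilon(30+\ell)$, Eq.~(\ref{kbound}) yields
\begin{equation}
k\le\frac{z^2e^{13z^2/48}\erfc z}{30+\ell}<\frac{0.207}{30+\ell},
\label{kmax}
\end{equation}
since the numerator is log-concave, with maximum $0.2065$ at $z\simeq0.97$. Inserting
Eqs.~(\ref{sumrule}), (\ref{kernel}) and (\ref{kmax}) into Eq.~(\ref{Yineq}), we find
\begin{equation}
\frac{0.96}{c\,mY_{\rm obs}}\le\frac{16\pi^2\alpha_XQ^2}{M^2}\,\frac{0.207}{30+\ell}.
\label{pre}
\end{equation}
The DM mass cancels on the left-hand side.

The same inequality holds for $10~{\rm GeV}\le m<M/3$ if $\Gamma\le M/10$, a condition
that follows from perturbativity (Sec.~\ref{sec:4}). Here we choose $x_1=18$, for
which $Y_{\rm obs}/Y_{EQ}(x_1)<0.02$. Replacing $x+7$ by $x-9/8$ in the integral of
Eq.~(\ref{kbound}) and using $\erfc z\le e^{-z^2}$, we get
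$k\le\epsilon e^{-16.8\epsilon}<0.022$. By Eq.~(\ref{sigma}), the region $s<0.8M^2$
contributes at most $4\Gamma/(\pi M^3)<0.13/M^2$ to the sum rule. In the remaining
region $\epsilon>0.68$, so $k<10^{-5}$. The $s$ integral in Eq.~(\ref{kernel}) is thus
below $0.003/M^2$, and $0.003<0.207/(30+\ell)$ for any sub-Planckian $M$.

Evaluating Eq.~(\ref{pre}), we arrive at the cosmological bound
\begin{equation}
\boxed{\;Q^2\alpha_X>1.99\times10^{-6}\,(30+\ell)\left(\frac{M}{\rm TeV}\right)^2\;}
\label{cosmo}
\end{equation}
for every DM mass above 10 GeV and every set of $Z^\prime$ decay modes.

Little has been lost in these estimates. For $Q=5$ and $M=3$ TeV, Eq.~(\ref{cosmo})
reads $\alpha_X>2.22\times10^{-5}$. With the halved cross section of Ref.~\cite{OOR} it
would read $\alpha_X>4.45\times10^{-5}$, which is 12\% below the numerical result
$5.06\times10^{-5}$ reported there. This agreement also indicates that the factor of
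two is present in those numerical results and is not a misprint.

\section{Perturbativity constraints and complementarity with the cosmological bound}
\label{sec:4}

We require that no coupling reach a one-loop Landau pole at or below a scale
$\Lambda>10^7M$. Any finite cap on the couplings is a stronger requirement, so our
bounds apply to it as well. Following Ref.~\cite{OOR}, we start the running of all new
couplings at $\mu=M$. We define
\begin{equation}
t=\frac{\ln(\mu/M)}{16\pi^2},\qquad L=\ln\frac\Lambda M,\qquad
\tau=q_B^2g_X^2\,t_\Lambda=\frac{Q^2\alpha_XL}{\pi},
\end{equation}
where $t_\Lambda=L/16\pi^2$ and the couplings in $\tau$ are evaluated at $\mu=M$.

Fix one field $\Phi_i$ and drop its index. Let $u=q^2g_X^2$, $h_k=y_k^2$ and
$\kappa=b_X/q^2$, where
$b_X=\frac23\sum_{\rm Weyl}Q_f^2+\frac13\sum_{\rm scalars}Q_s^2$. With a prime denoting
$d/dt$, the one-loop equations are
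\begin{align}
u'&=2\kappa u^2,\label{rgu}\\
h_k'&=h_k\Big(2h_k+\sum_jh_j-3u\Big),\label{rgh}\\
\lambda'&\ge20\lambda^2-12u\lambda+6u^2+\sum_kh_k(2\lambda-h_k).\label{rgl}
\end{align}
They are given for $q^2=4$ in Eq.~(5.1) of Ref.~\cite{EWR}, whose Yukawa couplings are
our $y_k/\sqrt2$. Equation~(\ref{rgl}) is an equality if $\Phi$ has no quartic
couplings to other scalars. Such couplings can only increase $\lambda'$. Indeed, the
scalar-loop part of the beta function of the quartic potential is
$\frac12\sum_{a,b}(\partial_a\partial_bV)^2$, and along the $\Phi$ direction the
$\Phi$ block of this sum of squares already gives $20\lambda^2$.

Equation~(\ref{rgu}) alone gives $\alpha_Xb_XL<2\pi$, which is the constraint used in
Ref.~\cite{OOR}. In the alternative model $b_X=\frac{322}3+\frac{26}3x_H+7x_H^2$, so it
amounts to $\tau\lesssim0.47$. It also ensures that
$\Gamma/M\le\alpha_Xb_X/4<\pi/(2L)<0.1$. The term $6u^2$ in Eq.~(\ref{rgl}) tends to
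produce an earlier pole \cite{RT}. For Majorana DM, however, the Yukawa coupling cannot
be neglected, and the term $-h_k^2$ works in the opposite direction. We must show that
no choice of Yukawa couplings removes the effect.

Let us first assume (H), so that $h_k\le2\lambda$ for all $k$ at $t=0$. This condition
is preserved by the running. Suppose that there are $n\le6$ Yukawa couplings and that
$h_1$ reaches $2\lambda$ while the others do not exceed it. Then
\begin{align}
(2\lambda-h_1)'&\ge32\lambda^2+2\sum_kh_k(\lambda-h_k)-18u\lambda+12u^2\nonumber\\
&\ge(32-4n)\lambda^2-18u\lambda+12u^2>0,
\end{align}
because $18^2<4\cdot8\cdot12$. The last term of Eq.~(\ref{rgl}) therefore stays
non-negative, and
\begin{equation}
\lambda'\ge20\lambda^2-12u\lambda+6u^2=14\lambda^2+6(\lambda-u)^2 .
\label{noYuk}
\end{equation}
The familiar triviality argument \cite{triv} now gives $\lambda_i(0)<1/(14t_\Lambda)$,
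that is, $v_i^2>7m_i^2t_\Lambda$. Every $\Phi_i$ contributes to the $Z^\prime$ mass,
so these lower bounds add up in Eq.~(\ref{masses}):
\begin{equation}
\boxed{\;\tau<\frac{q_B^2M^2}{7\sum_iq_i^2m_i^2}\le\frac{q_B^2}{7\sum_iq_i^2}
\qquad\text{under (H).}\;}
\label{boundH}
\end{equation}
Using $\Phi_B$ alone we have $\tau<1/7$ in any model, including the minimal U(1)$_X$
model in which three RHNs share one Higgs field. Using $\Phi_A$ and $\Phi_B$ in the
alternative model we have $\tau<25/287\simeq0.087$ for every $x_H$. We did not use
Eq.~(\ref{rgu}), so this bound is unaffected by kinetic mixing or by thresholds in
the gauge running.

Under (L) the argument above fails. The Yukawa term in Eq.~(\ref{rgl}) can be negative,
and a large Yukawa coupling can hold $\lambda$ down. However, a Yukawa coupling large
enough to do so reaches its own pole. In the Appendix we show that for any initial
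couplings and any anomaly-free particle content with constant $b_X$, one of the three
couplings diverges unless
\begin{equation}
\boxed{\;\tau<\frac14,\quad\text{that is,}\quad
Q^2\alpha_X\ln\frac\Lambda M<\frac\pi4,\qquad\text{under (L).}\;}
\label{boundL}
\end{equation}
We also show there that the RG equations do not allow $1/4$ to be lowered below
$0.216$. Neither bound assumes vacuum stability.

We now combine the constraints. Both the cosmological and the perturbativity bounds
restrict the product $Q^2\alpha_X$, so the DM charge cancels. If $\tau<\tau_{\max}$,
Eq.~(\ref{cosmo}) gives
\begin{equation}
\left(\frac M{\rm TeV}\right)^2(30+\ell)\ln\frac\Lambda M<1.58\times10^6\,\tau_{\max}.
\label{master}
\end{equation}
The left-hand side increases with $M$ in the range considered. The resulting limits
are listed in Table~\ref{tab:2}. Its first two rows show that, within our class, no
choice of charges or of additional fields allows a heavier $Z^\prime$.

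\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c|c}
Model & ~Spectrum~ & $\tau_{\max}$ & ~$\Lambda=M_{\rm GUT}$~ & ~$\Lambda=M_{Pl}$~\\ \hline
Any model of Sec.~\ref{sec:2} & (L) & $1/4$ & 21.1 TeV & 18.8 TeV\\
Any model of Sec.~\ref{sec:2} & (H) & $1/7$ & 15.9 TeV & 14.2 TeV\\
Alternative U(1)$_X$, any $x_H$ & (H) & ~$25/287$~ & 12.4 TeV & 11.1 TeV\\
SU(5)$\times$U(1)$_X$ (Sec.~\ref{sec:5})~ & (H) & $0.08$ & 11.9 TeV & --
\end{tabular}
\end{center}
\caption{Upper limits on $m_{Z^\prime}$ from Eq.~(\ref{master}), rounded upward, for
$M_{\rm GUT}=1.13\times10^{16}$ GeV and $M_{Pl}=1.22\times10^{19}$ GeV.}
\label{tab:2}
\end{table}

The allowed couplings also change at masses accessible to the LHC. At $M=3$ TeV,
Ref.~\cite{OOR} found $5\times10^{-5}\lesssim\alpha_X\lesssim2\times10^{-3}$ in the
alternative model. For $\Lambda=M_{Pl}$ our necessary conditions are
\begin{equation}
2.2\times10^{-5}<\alpha_X<
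\begin{cases}8.8\times10^{-4}&\text{under (L),}\\ 3.1\times10^{-4}&\text{under (H).}\end{cases}
\end{equation}
The dilepton limits, which we do not reanalyze, apply in addition.

\section{Application to SU(5)$\times$U(1)$_X$ grand unification}
\label{sec:5}

For $x_H=-4/5$ the SM gauge group of the alternative model can be embedded in SU(5).
With the vector-like quarks of Ref.~\cite{OOR}, unification occurs at
$M_{\rm GUT}=1.13\times10^{16}$ GeV, and $b_X=2666/25$. The gauge coupling alone gives
$\tau<0.469$.

We first reconsider the published limit. At fixed $\alpha_X$ and fixed mass ratios, the
relic abundance is proportional to $M^2$ and inversely proportional to the
normalization of $\sigma$, up to a logarithm. Restoring the factor of two in
Eq.~(\ref{sigma}) therefore moves 16.5 TeV to about $\sqrt2\times16.5\simeq23$ TeV.
This estimate serves only for comparison and does not enter our bounds. Under the same
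assumption on the Higgs masses, and for arbitrary $m_{N^{1,2}}$, Eq.~(\ref{boundL})
lowers the maximal coupling by a factor of $1.9$ and gives $M<21.1$ TeV.

Under (H) we can improve on Eq.~(\ref{boundH}), because $b_X$ is known. For $i=A,B$,
let $R_i=\lambda_i/u_i$ and $d\eta_i=u_i\,dt$. Equations~(\ref{rgu}) and (\ref{noYuk})
give
\begin{equation}
\frac{dR_i}{d\eta_i}\ge20R_i^2-p_iR_i+6,\qquad p_i=12+2\kappa_i .
\end{equation}
The corresponding Riccati equation (cf.\ Ref.~\cite{RT}) has the solution
$40R_i-p_i=\omega_i\tan(\omega_i\eta_i/2+{\rm const})$, with
$\omega_i=(480-p_i^2)^{1/2}$. The absence of a pole requires
\begin{equation}
R_i(0)<\frac1{40}\left[p_i+\omega_i\cot\frac{\omega_i\eta_i}{2}\right],\qquad
\eta_i=-\frac{\ln(1-2\kappa_B\tau)}{2\kappa_i}.
\end{equation}
Suppose that the couplings remain finite up to $\tau=0.08$. Then we have
\begin{equation}
\begin{array}{c|cccc}
 & \kappa_i & \omega_i & \eta_i & R_i(0)\\ \hline
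\Phi_A & ~1.6663~ & ~15.650~ & ~0.05614~ & <1.217\\
\Phi_B & 1.0664 & 16.741 & 0.08772 & <0.818
\end{array}
\end{equation}
On the other hand, Eq.~(\ref{masses}) and $m_i\ge M$ imply
\begin{equation}
1\ge\sum_i\frac{u_iv_i^2}{M^2}\ge\sum_i\frac1{2R_i(0)}>0.410+0.611,
\end{equation}
which is a contradiction. Hence $\tau<0.08$, a limit $5.9$ times stronger than the one
from the gauge coupling. Equation~(\ref{master}) then gives
\begin{equation}
\boxed{\;m_{Z^\prime}<11.9~{\rm TeV}\qquad\text{under (H).}\;}
\end{equation}
With the cross section of Ref.~\cite{OOR}, our limits would read 14.9 TeV under (L)
and 8.4 TeV under (H). These are the numbers to compare directly with 16.5 TeV.

The Higgs sector is bounded too. If we keep the scalar masses in Eq.~(\ref{boundH}),
the factor $M^2$ cancels in Eq.~(\ref{master}). Since $(30+\ell)L>895$ for
$1~{\rm TeV}\le M\le11.9$ TeV, we find under (H)
\begin{equation}
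\left(\frac{64m_A^2+100m_B^2}{164}\right)^{1/2}<13~{\rm TeV}.
\end{equation}
The exotic Higgs bosons thus cannot be decoupled.

\section{Conclusions and discussions}
\label{sec:6}

We have derived analytic bounds on $Z^\prime$-portal Majorana DM that do not depend on
the U(1)$_X$ charge assignment. The relic abundance bounds $Q^2\alpha_X$ from below
through a sum rule, Eq.~(\ref{cosmo}). The running of the Higgs sector bounds the same
product from above, Eqs.~(\ref{boundH}) and (\ref{boundL}). Validity up to the Planck
scale then requires $m_{Z^\prime}<18.8$ TeV under (L) and $m_{Z^\prime}<14.2$ TeV under
(H). For the SU(5)$\times$U(1)$_X$ model, the previous limit becomes about 23 TeV once
the cross section is corrected. We have reduced it to 21.1 TeV under (L) and to
11.9 TeV under (H).

These are necessary conditions, and we do not claim that every point satisfying them
is viable. They hold within the framework stated in the Introduction, which includes a
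standard thermal history and kinetic equilibrium. The one-loop poles signal the loss
of perturbative control, and we have not computed higher-order corrections.

Finally, we comment on other annihilation channels. Like Ref.~\cite{OOR}, we have left
out non-resonant processes, such as $NN\to JJ$, and the Higgs portal. If they enlarge
the integral in Eq.~(\ref{Yineq}) by a factor $r$, the right-hand side of
Eq.~(\ref{master}) is multiplied by $r$. The effect is important if a Higgs boson also
lies near $2m$, and this case can be bounded in the same way. The $s$-channel exchange
of $\phi_B$ adds $(\pi/4)y^2\beta\rho_B(s)$ to $\sigma$, where $y$ is the DM Yukawa
coupling and $\rho_B$ is the scalar spectral density. It has the same kernel $k$. If
$m\ge M/3$ and the exotic Higgs bosons are heavier than $M$ and $2m$, then $\rho_B$
obeys Eq.~(\ref{sumrule}), and $y^2t_\Lambda\le\lambda_Bt_\Lambda<1/14$. The net effect
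is $\tau_{\max}\to\tau_{\max}+1/14$. Even with this double resonance, the
SU(5)$\times$U(1)$_X$ model under (H) has $m_{Z^\prime}<16.4$ TeV.

\section*{Appendix}

We prove Eq.~(\ref{boundL}). Cancellation of the cubic U(1)$_X$ anomaly gives
$|Q|^3\le\sum_{f\ne N}|Q_f|^3\le(\sum_{f\ne N}Q_f^2)^{3/2}$. Hence
$b_X\ge\frac23\cdot2Q^2+\frac13\cdot4Q^2$, that is, $\kappa\ge2/3$.

Equations~(\ref{rgu})--(\ref{rgl}) are unchanged if we divide all couplings by $u(0)$
and multiply $t$ by $u(0)$. We may thus set $u(0)=1$ and $t_\Lambda=\tau$. Suppose that
all couplings are finite on $0\le t\le1/4$. Since $u=1/(1-2\kappa t)$, we have
$2/3\le\kappa<2$. We show that $\lambda$ diverges before $t=1/4$, which is a
contradiction.

The useful variable is $\delta=\lambda-h/4$. Hypothesis (L) states that
$\delta(0)\ge0$, and the $h^2$ terms cancel in its RG equation:
\begin{equation}
\delta'\ge20\delta^2-12u\delta+6u^2+12h\left(\delta-\frac{3u}{16}\right).
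\label{delta}
\end{equation}
With $D=\delta/u$, $w=h/u$ and $d\eta=u\,dt$, so that
$t=(1-e^{-2\kappa\eta})/(2\kappa)$, we obtain
\begin{align}
\frac{dD}{d\eta}&\ge20D^2-(12+2\kappa)D+6+12w\left(D-\frac3{16}\right),\label{D}\\
\frac{dw}{d\eta}&=3w(w-w_*),\qquad w_*=1+\frac{2\kappa}3 .
\end{align}
The Yukawa coupling slows the growth of $D$ below $3/16$ and accelerates it above. At
$D=3/16$ the right-hand side of Eq.~(\ref{D}) equals $285/64-3\kappa/8>0$. Once $D$
reaches $3/16$, it therefore stays above this value.

\medskip\noindent
{\it Case 1: $w(0)\le w_*$.} Then $0\le w\le w_*$ at all times. In Eq.~(\ref{D}) we may
replace $w$ by $w_*$ while $D<3/16$, and by $0$ afterwards. Thus $D$ diverges no later
than $\eta=S_1+S_2$, where
\begin{equation}
S_1(\kappa)=\int_0^{3/16}\frac{dD}{20D^2+6\kappa D+\frac{15}4-\frac32\kappa},\qquad
S_2(\kappa)=\int_{3/16}^\infty\frac{dD}{20D^2-(12+2\kappa)D+6}.
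\end{equation}
For $\kappa\le2$, both denominators are positive and decrease with $\kappa$ on their
ranges of integration, so $S=S_1+S_2$ increases with $\kappa$. At fixed $\eta$, $t$
decreases with $\kappa$. For $\kappa_a\le\kappa\le\kappa_b$ the pole therefore occurs
at
\begin{equation}
t\le\bar t=\frac{1-e^{-2\kappa_aS(\kappa_b)}}{2\kappa_a}.
\end{equation}
The integrals are elementary. Rounding upward, we find
\begin{equation}
\begin{array}{c|ccc}
[\kappa_a,\kappa_b] & S_1(\kappa_b) & S_2(\kappa_b) & \bar t\\ \hline
{[2/3,\,1]} & ~0.0635~ & ~0.2302~ & ~0.244~\\
{[1,\,3/2]} & 0.0785 & 0.2518 & 0.242\\
{[3/2,\,2]} & 0.1081 & 0.2790 & 0.230
\end{array}
\end{equation}
In each interval $\bar t<1/4$.

\medskip\noindent
{\it Case 2: $w(0)>w_*$.} Now $w$ increases, and $w>4/3$. The function $\zeta=1/h$
obeys $\zeta'=-3+3/w$, so it is concave. It is positive on $[0,1/4]$ because $h$ has no
pole there. Consequently $\zeta(t)\ge\zeta(0)(1-4t)$.

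Let $E=\delta-3u/16$, so that $E(0)\ge-3/16$. Since $h'/h=3(h-u)$, Eq.~(\ref{delta})
can be written as
\begin{equation}
(E\zeta^4)'\ge\left[20\delta^2+\frac{15}4\left(1-\frac\kappa{10}\right)u^2\right]\zeta^4 .
\end{equation}
We drop $20\delta^2$, use $u^2\ge1+4\kappa t$, and integrate up to $t=0.14$. With
$\xi=4t$,
\begin{align}
\left.\frac{E\zeta^4}{\zeta(0)^4}\right|_{t=0.14}
&\ge-\frac3{16}+\frac{15}{16}\left(1-\frac\kappa{10}\right)
\int_0^{0.56}(1-\xi)^4(1+\kappa\xi)\,d\xi\nonumber\\
&\ge\frac{15}{16}\left[\left(1-\frac\kappa{10}\right)(0.1967+0.0312\,\kappa)-\frac15\right].
\end{align}
The bracket is concave in $\kappa$. It equals $0.003$ at $\kappa=2/3$ and $0.007$ at
$\kappa=2$, so it is positive throughout. Hence $\delta>3u/16$ for $t\ge0.14$.

For these $t$ we may replace $h$ by $4u/3$ in Eq.~(\ref{delta}). With $u_1=u(0.14)$,
\begin{equation}
\delta'\ge20\delta^2+4u\delta+3u^2\ge20\delta^2+4u_1\delta+3u_1^2 .
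\end{equation}
Since $1/u_1=1-0.28\kappa<0.814$, the pole occurs at
\begin{equation}
t\le0.14+\frac1{u_1}\int_{3/16}^\infty\frac{dD}{20D^2+4D+3}
<0.14+0.814\times0.1224<0.24 .
\end{equation}
This completes the proof.

To see how close the constant is to optimal, take equality in Eq.~(\ref{rgl}),
$\kappa=2/3$ and $\lambda(0)=h(0)/4\to0$. The first pole is then at
$\eta=\int_0^\infty dD/(20D^2-\frac{40}3D+6)=0.2560$, that is, at $t=0.2169$.

\end{document}
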